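# Fictitious Play in Ordinal Potential Games: robust cycling inside the indifference set

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monderer and Shapley proved in 1996 that fictitious play converges in games with a weighted potential. Berger later showed that an ordinal potential suffices in nondegenerate two-player games if the players update alternately. The corresponding question for the standard process, in which they update simultaneously, has remained open. We answer it in the negative, and show that no genericity assumption can change the answer. There is an open set of $7\times7$ games, each with an ordinal potential, in which fictitious play stays away from equilibrium for an open set of initial beliefs, however ties are broken. Our approach is geometric. We first build a stable cycle in which both players dither between five strategies, and then place Shapley's periodic motion inside the set where both players are indifferent.

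## 1 Introduction

Two players meet in the same finite game round after round. Each keeps a tally of the other's past moves and plays a best response to it. This is fictitious play (Brown 1951). It converges to equilibrium in zero-sum games (Robinson 1951), but not in general (Shapley 1964).

In Shapley's example the players chase each other round a cycle of unilateral improvements. A game without payoff ties has no such cycle precisely when it has an *ordinal potential* (Monderer and Shapley 1996b). It is therefore natural to ask whether fictitious play converges in all such games. Convergence is known:

1. when the potential is a weighted one (Monderer and Shapley 1996a);
2. for two players who update alternately (Berger 2007a);
3. for two players whose payoffs also have diminishing marginal returns (Berger 2003);
4. for two players in continuous time (Berger 2007b), though only for some of the solutions, as Viossat and Zapechelnyuk (2013) point out.

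The known counterexamples lie outside this class. The $2\times2$ game of Monderer and Sela (1996) depends on payoff ties, and the coordination game of Foster and Young (1998) has improvement cycles. To our knowledge, the question has remained open for the usual discrete-time process with simultaneous updating.

We show that convergence fails, and that it fails robustly.

- There is an open set of $7\times7$ ordinal potential games in which fictitious play stays away from equilibrium for an open set of initial beliefs (Theorem 2.1).
- The same happens on an open set of $8\times8$ games when play starts from a single pair of pure strategies (Corollary 4.1).
- In each of the $7\times7$ games, continuous-time fictitious play also has a solution that stays away from equilibrium (Corollary 4.2).

The guiding idea comes from Sparrow, van Strien and Harris (2008). They show that the set where *both* players are indifferent organises the nearby dynamics. Near this set the motion splits into fast dithering and slow drift, and the drift can have a periodic orbit of its own. We also follow their method of prescribing an itinerary and computing the eigenvalues of its return map, which has antecedents in Rosenmüller (1971) and Krishna and Sjöström (1998).

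Their dithering is a spiral of matching-pennies type. It is an improvement cycle, so an ordinal potential forbids it. Our main task is to find a replacement. We construct a $5\times5$ ordinal potential game in which the following pattern repeats for ever, with $N$ large:

| approximate number of rounds | $N$ | $2N$ | $N$ | $4N$ | $3N$ | $9N$ | $24N$ | $3N$ | $N$ | 1 | 1 |
|---|---|---|---|---|---|---|---|---|---|---|---|
| strategy of A | 1 | 2 | 3 | 3 | 3 | 4 | 4 | 4 | 1 | 5 | 5 |
| strategy of B | 1 | 1 | 1 | 2 | 3 | 3 | 4 | 5 | 5 | 5 | 4 |
| potential | 4 | 5 | 6 | 8 | 11 | 12 | 13 | 14 | 15 | 18 | 19 |

The potential rises at every switch except the last, when both players move at once. Simultaneous switching is familiar from the miscoordination example of Fudenberg and Kreps (1993), where it rests on an exact symmetry. Here both switches are triggered by one earlier event, so they remain simultaneous when the payoffs are perturbed.

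## 2 Discrete Time Fictitious Play

Players A and B have payoff matrices $A=(a_{ij})$ and $B=(b_{ij})$. The state at time $t$ is a pair of nonnegative *count* vectors, a row $P(t)$ and a column $Q(t)$, each with sum $t$. The *beliefs* are $(P(t)/t,\,Q(t)/t)$, and the *scores* are
$$U(t)=AQ(t),\qquad V(t)=P(t)B .$$
In round $t$ the players choose $i_t\in\arg\max U(t)$ and $j_t\in\arg\max V(t)$, and
$$P(t+1)=P(t)+e_{i_t},\qquad Q(t+1)=Q(t)+e_{j_t}.$$
Play starts at some time $t_0$, the *weight* of the initial beliefs. We impose no rule for breaking ties.

A game is *nondegenerate* if every column of $A$ and every row of $B$ has distinct entries. A matrix $\Phi$ is an *ordinal potential* if each column of $\Phi$ is ordered in the same way as that column of $A$, and each row of $\Phi$ in the same way as that row of $B$. A pair of mixed strategies is an *$\varepsilon$-equilibrium* if neither player can gain more than $\varepsilon$ by deviating.

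**Theorem 2.1 (Robust non-convergence).** *There exist a nonempty open set $\mathcal G$ of $7\times7$ games, a weight $t_0$, a nonempty open set $\mathcal P$ of initial beliefs, and $\varepsilon>0$, with the following properties.*

1. *Every game in $\mathcal G$ is nondegenerate and has an ordinal potential.*
2. *For every game in $\mathcal G$ and every fictitious play sequence starting in $\mathcal P$ at time $t_0$, the beliefs fail to be an $\varepsilon$-equilibrium at all sufficiently large times.*

*In particular, the beliefs eventually stay a positive distance from the set of Nash equilibria.*

The proof occupies Sections 3 and 4.

### 2.1 Simultaneous switching is necessary

The following observation is due to Monderer and Sela (1997) and Berger (2007a). It shows what any counterexample must do.

**Lemma 2.1 (Improvement principle).** *In a nondegenerate ordinal potential game, either play is eventually constant at a pure equilibrium, or both players switch in the same round infinitely often.*

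*Proof.* If $i_{t+1}\ne i_t$, then $U_{i_{t+1}}-U_{i_t}$ is nonpositive at time $t$ and nonnegative at time $t+1$. So $a_{i_{t+1}j_t}\ge a_{i_tj_t}$, and nondegeneracy makes this strict. The same applies to B. Thus $\Phi$ rises whenever exactly one player switches. If there are only finitely many simultaneous switches, play is eventually constant, and a profile that is played for ever is an equilibrium. ∎

### 2.2 Disturbed play

We need dithering that survives small disturbances. A *$\delta$-play* of $(A,B)$ is a sequence $(U(t),V(t),i_t,j_t)$ with $i_t\in\arg\max U(t)$, $j_t\in\arg\max V(t)$ and
$$\|U(t+1)-U(t)-Ae_{j_t}\|_\infty\le\delta,\qquad \|V(t+1)-V(t)-e_{i_t}B\|_\infty\le\delta .$$
The disturbances are otherwise arbitrary, and their sums need not be bounded.

## 3 Existence and stability of a dithering cycle

### 3.1 A $5\times5$ game and its potential

The game depends on two large parameters. We fix $M$ first and then $N$, and put $\zeta=N^{-2}$. Define the row vectors
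$$
\begin{aligned}
K&=(0,-18,23,-9,3), & R&=M(0,-3,1,0,0)+K,\\
H&=10(-1,-1,3,-1,-1)-\tfrac5M K, & G&=(1,1,0,-\tfrac12,1)+\tfrac3{2M}K,\\
F&=(0,0,-\tfrac12,\tfrac14,0)-\tfrac1{8M}K, & W&=G+\tfrac1{4M}R,\\
W'&=G+\tfrac1{32}F+\tfrac3{8M}R .
\end{aligned}
$$
Each of them annihilates $q=\frac1{12}(1,1,3,6,1)^T$. We have $W_1=W'_1=1$ and $R_1=0$. Up to errors $O(1/M)$,
$$W=(1,\tfrac14,\tfrac14,-\tfrac12,1),\qquad W'=(1,-\tfrac18,\tfrac{23}{64},-\tfrac{63}{128},1).$$
The payoff matrices are
$$
A=\begin{pmatrix}0\\ \zeta W\\ \zeta(W+W')\\ H\\ R+3\zeta W\end{pmatrix},\qquad
B=\begin{pmatrix}
0&1400&1418&1420&1419\\
0&600&228&230&229\\
0&600&612&614&613\\
0&600&612&614&616\\
0&-15200N&-15110N&-15158N&-15188N
\end{pmatrix}.
$$

**Proposition 3.1 (The potential).** *For large $M$ and $N$, the game $(A,B)$ is nondegenerate and has the ordinal potential*
$$
\Phi=\begin{pmatrix}
4&7&9&22&15\\
5&23&10&21&16\\
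6&8&11&20&17\\
2&3&12&13&14\\
25&1&24&19&18
\end{pmatrix}.
$$

*Proof.* List each player's strategies from worst to best.

| opponent's strategy | order for A | order for B |
|---|---|---|
| 1 | 4, 1, 2, 3, 5 | 1, 2, 3, 5, 4 |
| 2 | 5, 4, 1, 3, 2 | 1, 3, 5, 4, 2 |
| 3 | 1, 2, 3, 4, 5 | 1, 2, 3, 5, 4 |
| 4 | 4, 5, 3, 2, 1 | 1, 2, 3, 4, 5 |
| 5 | 4, 1, 2, 3, 5 | 2, 5, 4, 3, 1 |

These orders are strict, and they are the orders of the columns and rows of $\Phi$. ∎

### 3.2 A reference polygon and its return map

Only differences of scores matter. We record them in the *gap vector* $Z=(w_1,w_2,u,r,g_1,g_2,g_3,g_4)$, where
$$w_1=\frac{U_2-U_1}{\zeta},\quad w_2=\frac{U_3-U_2}{\zeta},\quad u=U_4-U_1,\quad r=U_5-U_1-3\zeta w_1,\quad g_j=V_{j+1}-V_j .$$
An undisturbed round of $(i,j)$ adds $(W_j,W'_j,H_j,R_j)$ to the first four coordinates. To the last four it adds $\beta_i$ if $i\le4$, and $N\beta_5$ if $i=5$, where
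$$
\begin{aligned}
\beta_1&=(1400,18,2,-1), & \beta_2&=(600,-372,2,-1), & \beta_3&=(600,12,2,-1),\\
\beta_4&=(600,12,2,2), & \beta_5&=(-15200,90,-48,-30).
\end{aligned}
$$

The cycle has nine long *runs*. Run $k$ uses the profile $(i_k,j_k)$ and ends when the coordinate $\ell_k$ vanishes. In units of $N$ rounds it occupies the interval $[\tau_{k-1},\tau_k]$, with $\tau_0=0$.

| $k$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 | 8 | 9 |
|---|---|---|---|---|---|---|---|---|---|
| $(i_k,j_k)$ | (1,1) | (2,1) | (3,1) | (3,2) | (3,3) | (4,3) | (4,4) | (4,5) | (1,5) |
| $\ell_k$ | $w_1$ | $w_2$ | $g_1$ | $g_2$ | $u$ | $g_3$ | $g_4$ | $u$ | $r$ |
| $\tau_k$ | 1 | 3 | 4 | 8 | 11 | 20 | 44 | 47 | 48 |

Let $v_k$ be the increment of $Z$ in one round of $(i_k,j_k)$. It does not depend on $N$, and $\ell_k(v_k)\neq0$.

Let $Z^*:[0,48]\to\mathbb R^8$ be the polygonal path with velocity $v_k$ on $[\tau_{k-1},\tau_k]$ and with $\ell_k(Z^*(\tau_k))=0$ for every $k$. The two conditions on $u$ are compatible because $9H_3+24H_4+3H_5=0$. The vertices are listed below. The nonzero entries for $w_1$, $w_2$ and $u$ are correct up to $O(1/M)$, and all other entries are exact.

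| $\tau$ | $w_1$ | $w_2$ | $u$ | $r$ | $g_1$ | $g_2$ | $g_3$ | $g_4$ |
|---|---|---|---|---|---|---|---|---|
| 0 | −1 | −3 | −10 | 0 | −3200 | 666 | −40 | −55 |
| 1 | 0 | −2 | −20 | 0 | −1800 | 684 | −38 | −56 |
| 3 | 2 | 0 | −40 | 0 | −600 | −60 | −34 | −58 |
| 4 | 3 | 1 | −50 | 0 | 0 | −48 | −32 | −59 |
| 8 | 4 | 1/2 | −90 | $-12M-72$ | 2400 | 0 | −24 | −63 |
| 11 | 19/4 | 101/64 | 0 | $-9M-3$ | 4200 | 36 | −18 | −66 |
| 20 | 7 | 77/16 | 270 | 204 | 9600 | 144 | 0 | −48 |
| 44 | −5 | −7 | 30 | −12 | 24000 | 432 | 48 | 0 |
| 47 | −2 | −4 | 0 | −3 | 25800 | 468 | 54 | 6 |
| 48 | −1 | −3 | −10 | 0 | 27200 | 486 | 56 | 5 |

The columns are used for total times $4,4,12,24,4$, which are proportional to $q$. So the first four coordinates return exactly to their initial values, and
$$Z^*(48)+(0,2\beta_5)=Z^*(0).\tag{1}$$

For large $M$, the table gives the following facts.

- **(a)** On $[11,47]$ we have $u>r$, and $u>0$ except at the endpoints. Outside this interval $u<0$ and $r\le0$, with $r=0$ only on $[0,4]$ and at $48$.
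- **(b)** On $[0,11]\cup[47,48]$, the gap $w_1$ is positive on $(1,11]$, zero at $1$, and negative elsewhere. On the same set, $w_2$ is positive on $(3,11]$, zero at $3$, and negative elsewhere.
- **(c)** The gaps $g_1,g_3,g_4$ vanish only at $4,20,44$ respectively, where they pass from negative to positive. On $[4,48]$ the same is true of $g_2$ at $8$. On $[0,4]$ we have $g_1+g_2<0$.

Facts (a) and (b) single out A's strategy $i_k$ during run $k$, apart from the tie with strategy 5 on $[0,4]$. Fact (c) singles out B's strategy $j_k$.

Let $\Pi_k$ be the projection along $v_k$ onto the hyperplane $\ell_k=0$:
$$\Pi_k e=e-\frac{\ell_k(e)}{\ell_k(v_k)}\,v_k .$$
The linear return map of the itinerary is $L=\Pi_9\cdots\Pi_1$.

**Proposition 3.2 (The return map contracts).** *For large $M$, all eigenvalues of $L$ have modulus less than 1. Moreover, $W,W',H,R$ are linearly independent, and so are $\beta_1,\dots,\beta_4$.*

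The calculation is in Section A.1 of the Appendix. We now fix $M$, and a norm on $\mathbb R^8$ in which $\|L\|<1$.

### 3.3 The cycle survives disturbances

Let
$$\Omega=\{Z:\ \|Z-NZ^*(0)\|\le\sqrt N,\ \ r\le-2\}.$$
For large $N$ this set has nonempty interior.

**Theorem 3.1 (Stable dithering).** *Let $N$ be large and $\delta=N^{-4}$. Every $\delta$-play whose gap vector starts in $\Omega$ goes through the nine runs, then plays $(5,5)$ once and $(5,4)$ once, and is then back in $\Omega$. In particular, its gap vector is bounded for all time, uniformly over all such plays.*

*Proof.* The constants in this proof do not depend on $N$. The disturbance to $Z$ is $O(\delta/\zeta)=O(N^{-2})$ per round, and hence $O(1/N)$ over $O(N)$ rounds. While $Z=O(N)$, we also have
$$U_2-U_1=O(1/N),\qquad U_3-U_1=O(1/N),\qquad U_5-U_1=r+O(1/N).\tag{2}$$

Let $e=Z-NZ^*(0)$ be the initial error. We show by induction that run $k$ takes place, and that it ends at
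$$Z=NZ^*(\tau_k)+\Pi_k\cdots\Pi_1e+O(1).\tag{3}$$

While $(i_k,j_k)$ is played, $Z$ moves with velocity $v_k$, up to the disturbance. It therefore stays within $O(\sqrt N)$ of the $k$-th side of $NZ^*$. Along $NZ^*$, the strict inequalities in (a)–(c) have margins of order $N$, except near the indicated zeros. By (2), only three comparisons need attention.

*The switch that has just occurred is not reversed.* At the start of run $k\geq2$, one player has switched and the other has not. Against the opponent's current strategy, the new strategy earns more than the old one, by an amount at least of order $\zeta$. Since $\zeta\gg\delta$, its lead increases throughout the run.

*Strategy 5 is not played early.* Initially $r\le-2$. It changes by $O(1/N)$ during runs 1–3, because $R_1=0$, and it decreases during run 4. By (2), strategy 5 is not a best response during these runs. After that, (a) applies until the end of run 9.

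*The run ends at the prescribed switch.* The only remaining tie is the one at $\ell_k=0$. The coordinate $\ell_k$ approaches zero at the nonzero rate $\ell_k(v_k)$. So the run ends with $\ell_k=O(1)$, and the appropriate player switches. Moving along $v_k$ until $\ell_k=O(1)$ replaces the error by its image under $\Pi_k$, up to $O(1)$. This proves (3).

At the end of run 9, A switches from strategy 1 to strategy 5. Since $a_{55}-a_{15}=3+o(1)$, at that moment
$$0\le U_5-U_1\le3+o(1).$$
Player B still prefers 5, so $(5,5)$ is played.

After this round $3-o(1)\le U_5-U_1\le6+o(1)$, so A still prefers 5. The gaps of B are now
$$N(12000,\,576,\,8,\,-25)+O(\sqrt N),$$
so B prefers 4. Hence $(5,4)$ is played.

Since $a_{54}-a_{14}=-9+o(1)$, after this second round $U_5-U_1\le-3+o(1)$, and so $r\le-2$. By (1) and (3),
$$Z=NZ^*(0)+Le+O(1).$$
For large $N$ we have $\|L\|\sqrt N+O(1)\le\sqrt N$, so $Z\in\Omega$. ∎

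We now fix $N$ as well. Let $p$ be the probability vector proportional to $(2N,2N,8N,36N,2)$. By (1), all entries of $pB$ are equal, and so are all entries of $Aq$. By Proposition 3.2, multiples of $p$ and $q$ are the only vectors with these properties. Hence there is a constant $C$ such that all $P,Q\in\mathbb R^5$ with sum $t$ satisfy
$$\|Q-tq\|_\infty\le C\max_{i,i'}|(AQ)_i-(AQ)_{i'}|,\qquad \|P-tp\|_\infty\le C\max_{j,j'}|(PB)_j-(PB)_{j'}|.\tag{4}$$

## 4 Shapley's cycle inside the indifference set

Theorem 3.1 keeps the beliefs near the point where both players are indifferent between all five strategies. We now split one strategy of each player into three copies. The indifference set then has room for a slow drift.

### 4.1 The $7\times7$ games

Replace each player's strategy 4 by three copies $4_1,4_2,4_3$, with subscripts read modulo 3. Write $\bar i$ for the original strategy underlying $i$. Put $c(4_a)=a$ for $a=1,2,3$, and $c(i)=0$ for the other strategies.

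Choose $h,k\in\mathbb R^5$ with no zero entries and with $h\cdot q=k\cdot p=0$. This is possible because $p$ and $q$ are positive. For small $\eta>0$, define
$$
\begin{aligned}
a^\eta_{ij}&=a_{\bar i\bar j}+\eta\,c(i)\,h_{\bar j}+\eta^{3/2}\,\mathbf 1\big[(i,j)=(4_a,4_a)\text{ for some }a\big],\\
b^\eta_{ij}&=b_{\bar i\bar j}+\eta\,c(j)\,k_{\bar i}+\eta^{3/2}\,\mathbf 1\big[(i,j)=(4_a,4_{a+1})\text{ for some }a\big].
\end{aligned}
$$
The last terms form Shapley's game. The terms of order $\eta$ conceal its improvement cycle in every single round, but they average out along the dithering cycle.

Let $\mathcal G$ be the open set of games whose entries differ from those of $(A^\eta,B^\eta)$ by less than $\eta^2$.

**Proposition 4.1 (The potential persists).** *For small $\eta$, every game in $\mathcal G$ is nondegenerate and has the ordinal potential*
$$\Phi^\eta_{ij}=\Phi_{\bar i\bar j}+\eta\big(c(i)h_{\bar j}+c(j)k_{\bar i}\big).$$

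*Proof.* Suppose A changes from $i$ to $i'$ against $j$. If $\bar i\ne\bar i'$, the changes in payoff and in potential are within $O(\eta)$ of those in the $5\times5$ game, and Proposition 3.1 applies.

If $i=4_a$ and $i'=4_{a'}$, the potential changes by $\eta(a'-a)h_{\bar j}\ne0$. The payoff changes by the same amount, up to $O(\eta^{3/2})$. The argument for B is identical. ∎

### 4.2 Shapley's cycle with errors

We need a version of Shapley's argument that tolerates errors proportional to elapsed time. Let $X(t),Y(t)\in\mathbb R^3$ be nonnegative and coordinatewise nondecreasing, for integers $t\ge t_0$. Call them a *$\gamma$-Shapley process* if $t_0\ge1/\gamma$ and the following hold for all $t$.

- **(S1)** The sums $\sum_aX_a(t)$ and $\sum_bY_b(t)$ are within $\gamma t$ of $t$.
- **(S2)** $X_a$ increases in round $t$ only if $Y_a(t)\ge\max Y(t)-\gamma t$. Likewise, $Y_b$ increases only if $X_{b-1}(t)\ge\max X(t)-\gamma t$.

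Put $d_1=Y_1-Y_3$, $d_2=X_1-X_3$ and $d_3=X_1-X_2$. Call a time $t$ *good* if
$$|Y_1-Y_2|\le\sqrt\gamma\,t,\qquad 1.1\le\frac{d_2}{d_1}\le2,\qquad 1.2\le\frac{d_3}{d_2}\le1.9,\qquad \frac t{10}\le d_3\le t.\tag{5}$$

**Lemma 4.1 (Robustness of Shapley's cycle).** *There are $\gamma,c_0>0$ such that every $\gamma$-Shapley process for which $t_0$ is good satisfies*
$$\min X(t)\ge c_0t,\qquad \max Y(t)-\min Y(t)\ge c_0t$$
*for all large $t$.*

The proof is in Section A.2.

### 4.3 Proof of Theorem 2.1

Part 1 is Proposition 4.1. In proving part 2, we use constants that depend only on the $5\times5$ game and on $h$ and $k$. We take $\eta$ small.

For count vectors $P,Q\in\mathbb R^7$, let $\bar P,\bar Q\in\mathbb R^5$ be obtained by adding together the counts of the copies. For scores $U,V\in\mathbb R^7$, let $\bar U,\bar V\in\mathbb R^5$ be obtained by taking the maximum over the copies.

*Step 1: the initial beliefs.* Fix an interior point $Z^0$ of $\Omega$. By Proposition 3.2, there are $P^*,Q^*\in\mathbb R^5$, each with sum zero, such that the scores $(AQ^*,P^*B)$ have gap vector $Z^0$. Put
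$$t_0=\lceil\eta^{-3/4}\rceil,\qquad \bar P(t_0)=t_0p+P^*,\qquad \bar Q(t_0)=t_0q+Q^* .$$
These counts are positive. Divide A's count of strategy 4 among its copies in the ratio $8:3:4$, and B's in the ratio $6:6:3$. Define
$$X_a=P_{4_a}/p_4,\qquad Y_b=Q_{4_b}/q_4 .$$
At time $t_0$ we have $Y_1=Y_2$ and $(d_1,d_2,d_3)=(3,4,5)\,t_0/15+O(1)$. So (5) holds strictly.

Let $\mathcal P$ be a neighbourhood of these beliefs so small that (5) persists and the counts change by at most $\eta$.

*Step 2: the merged play dithers for ever.* Take a game in $\mathcal G$ and a fictitious play sequence starting in $\mathcal P$. Its scores satisfy
$$\|U(t)-A^\eta Q(t)\|_\infty\le\eta^2t,\qquad \|V(t)-P(t)B^\eta\|_\infty\le\eta^2t.\tag{6}$$
Hence
$$\bar U=A\bar Q+O(\eta t),\qquad \bar V=\bar PB+O(\eta t).\tag{7}$$
Since $\eta t_0=O(\eta^{1/4})$, the gap vector of $(\bar U,\bar V)$ starts in $\Omega$.

The strategies $\bar i_t$ and $\bar j_t$ maximise $\bar U(t)$ and $\bar V(t)$. The increment of a maximum lies between the smallest and the largest increments of its terms. So $(\bar U,\bar V,\bar i_t,\bar j_t)$ is an $O(\eta)$-play of $(A,B)$, and hence a $\delta$-play. By Theorem 3.1, its gaps stay bounded.

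Combining this with (4) and (7), for all $t\ge t_0$ we get
$$\|\bar Q(t)-tq\|_\infty+\|\bar P(t)-tp\|_\infty=O(1+\eta t)=O(\eta^{3/4}t).\tag{8}$$

*Step 3: the copies play Shapley's game.* Since $h\cdot q=0$, equation (8) gives $h\cdot\bar Q=O(\eta^{3/4}t)$. By (6),
$$
\begin{aligned}
U_{4_a}-U_{4_{a'}}&=\eta(a-a')\,h\cdot\bar Q+\eta^{3/2}q_4(Y_a-Y_{a'})+O(\eta^2t)\\
&=\eta^{3/2}q_4\big(Y_a-Y_{a'}+O(\eta^{1/4}t)\big).
\end{aligned}\tag{9}
$$
In the same way,
$$V_{4_b}-V_{4_{b'}}=\eta^{3/2}p_4\big(X_{b-1}-X_{b'-1}+O(\eta^{1/4}t)\big).$$
A copy is played only if its score is maximal, so (S2) holds. Condition (S1) follows from (8). Thus $(X,Y)$ is a $\gamma$-Shapley process, and Lemma 4.1 applies.

*Step 4: the beliefs are not in equilibrium.* For large $t$, choose $a$ to minimise $Y_a(t)$. By (9) and Lemma 4.1, strategy $4_a$ earns at least $\frac12c_0q_4\eta^{3/2}$ less against $Q(t)/t$ than the best copy does. It has probability at least $c_0p_4$ in $P(t)/t$. So A can gain more than
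$$\varepsilon=\tfrac13c_0^2\,p_4\,q_4\,\eta^{3/2}$$
by deviating from $P(t)/t$.

The largest gain from deviating is a continuous function of the beliefs, and it vanishes at equilibria. This gives the last assertion of the theorem. ∎

### 4.4 Pure initial conditions and continuous time

The initial beliefs can be encoded in an extra strategy that is played only once. Wang (2025) uses this device for zero-sum games.

**Corollary 4.1 (Starting from one pair of pure strategies).** *There is a nonempty open set of nondegenerate $8\times8$ ordinal potential games in which every fictitious play sequence that opens with one specified pure profile eventually stays a positive distance from the set of equilibria.*

*Proof.* Add a strategy 0 for each player to $(A^\eta,B^\eta)$. Let $P^0,Q^0$ be the initial counts from Step 1. For $i,j\ne0$, put
$$a_{i0}=(A^\eta Q^0)_i,\qquad b_{0j}=(P^0B^\eta)_j ,$$
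and perturb these numbers by less than $\eta^2/2$ to make them distinct. Give each player a payoff from strategy 0 that is below all other payoffs.

To extend the potential, place the new profiles below all the old ones, with $(0,0)$ lowest. Order the profiles $(i,0)$ by $a_{i0}$ and the profiles $(0,j)$ by $b_{0j}$. The resulting game is nondegenerate and has an ordinal potential, and so do all nearby games.

After an opening round $(0,0)$, strategy 0 is never played again, because it is strictly dominated. Let $P,Q$ count the subsequent moves, starting from $P^0,Q^0$ at time $t_0$. In all sufficiently close games the scores satisfy (6), and their increments are within $\eta^2$ of those for $(A^\eta,B^\eta)$. Steps 2–4 use nothing more. The actual empirical frequencies differ from $(P/t,Q/t)$ by $O(1/t)$. ∎

Continuous-time fictitious play, in logarithmic time, is the differential inclusion
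$$\dot p^A\in BR_A(p^B)-p^A,\qquad \dot p^B\in BR_B(p^A)-p^B,\tag{10}$$
where $BR_A$ and $BR_B$ are the sets of mixed best responses.

**Corollary 4.2 (A non-convergent solution in continuous time).** *For every game in $\mathcal G$, the inclusion (10) has a solution that stays a positive distance from the set of equilibria. Along this solution, each player has at least five pure best responses at all times.*

*Proof.* Take a sequence from Theorem 2.1 and interpolate its counts linearly. The functions $\tau\mapsto(P(n\tau),Q(n\tau))/n$, for $\tau\ge1$, are uniformly Lipschitz. So a subsequence converges locally uniformly to some $(P^\infty,Q^\infty)$.

Suppose that $i$ is not a best response to $Q^\infty(\tau)$. Then, for large $n$ in the subsequence, $i$ is not played at any time $n\tau'$ with $\tau'$ near $\tau$. So $P^\infty_i$ is constant near $\tau$. The same holds for B. Hence $(P^\infty(\tau),Q^\infty(\tau))/\tau$ solves (10) in the time variable $\log\tau$.

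The gain from deviating is at least $\varepsilon$ all along this solution. The merged score gaps are bounded, so they disappear in the limit. This leaves a best response for each of the five original strategies. ∎

## 5 Conclusion

The absence of improvement cycles does not make simultaneous fictitious play converge, even for generic two-player games. In the games of Theorem 2.1, alternating fictitious play converges from every starting point, by Berger (2007a). The order of updating therefore decides the long-run outcome on an open set of games.

Our construction uses several widely separated scales, so the open set and the constant $\varepsilon$ are very small. We have not determined the least number of strategies for which robust non-convergence occurs.

The dithering cycle relies on exact best responses in two consecutive rounds, and our argument does not cover randomised rules. Viossat and Zapechelnyuk (2013) ask whether no-regret dynamics converge in ordinal potential games. Corollary 4.2 shows that this cannot be established by proving that all solutions of (10) converge, but it leaves their question open.

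## Appendix

### A.1 Stability of the dithering cycle

We prove Proposition 3.2. The calculation is easier in terms of counts than in terms of scores.

**Lifting the return map.** Let $\mathcal C$ be the 8-dimensional space of pairs $(P,Q)\in\mathbb R^4\times\mathbb R^5$ with equal sums. Define $\Lambda:\mathcal C\to\mathbb R^8$ by
$$\Lambda(P,Q)=\Big(WQ,\ W'Q,\ HQ,\ RQ,\ \sum_{i=1}^4P_i\beta_i\Big).$$
Then $\Lambda(e_{i_k},e_{j_k})=v_k$. So $\Pi_k$ lifts to the map that adds to $(P,Q)$ the multiple of $(e_{i_k},e_{j_k})$ which makes $\ell_k\circ\Lambda$ vanish. Let $\hat L$ be the composition of these nine lifts, so that $\Lambda\hat L=L\Lambda$.

It suffices to show that $\hat L$ has spectral radius less than 1. Indeed, $\hat L$ fixes $\ker\Lambda$ pointwise, so this forces $\Lambda$ to be an isomorphism. Then $L$ is conjugate to $\hat L$, and the surjectivity of $\Lambda$ gives both assertions of linear independence.

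**Reduction to six dimensions.** During run $k$, write the state as
$$(P^\circ,Q^\circ)+\theta\,(e_{i_k},e_{j_k}),$$
where $P^\circ$ and $Q^\circ$ have sum zero. The $k$-th lift replaces $\theta$ by
$$\theta_k=-\frac{\ell_k(\Lambda(P^\circ,Q^\circ))}{\ell_k(v_k)} .$$
This is the displacement of the $k$-th switching time. On passing to the next run, $P^\circ$ gains $\theta_k(e_{i_k}-e_{i_{k+1}})$ and $Q^\circ$ gains $\theta_k(e_{j_k}-e_{j_{k+1}})$. Here run 10 means run 1.

The incoming value of $\theta$ is forgotten. Also, after run 9 we have $RQ^\circ=0$, because $R_1=0$. So every nonzero eigenvalue of $\hat L$ is an eigenvalue of the induced map on the 6-dimensional space of pairs $(P^\circ,Q^\circ)$ with $RQ^\circ=0$.

Write
$$Q^\circ=(x-S,\ y-x,\ -y,\ z,\ S-z)^T .$$
The switches of B at the ends of runs 3, 4, 7 and 9 add $\theta_3,\theta_4,\theta_7,\theta_9$ to $x,y,z,S$ respectively. The switch at the end of run 6 has $\theta_6=0$, because $\beta_1,\dots,\beta_4$ have the same third entry.

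At the start of a cycle, the equation $RQ^\circ=0$ determines $S$ and says that
$$\frac{KQ^\circ}{M}=s,\qquad\text{where } s:=4y-3x .$$
During runs 1–8 the coordinate $S$ is unchanged, so $KQ^\circ/M$ changes by only $O(1/M)$. Apart from their multiples of $K$, the vectors $G$, $F$ and $H$ have equal first and last entries, so those parts do not involve $S$.

Use as coordinates the values of $P^\circ_1,P^\circ_2,P^\circ_4,x,y,z$ at the start of the cycle, and drop the superscripts. The matrix of the induced map converges as $M\to\infty$. In the limit,
$$
\begin{aligned}
\theta_1&=-y+\tfrac32z-\tfrac32s, &
\theta_2&=\theta_1-\tfrac1{32}\big(\tfrac12y+\tfrac14z-\tfrac18s\big),\\
\theta_3&=-\tfrac43(P_1+\theta_1), &
\theta_4&=-\tfrac12(P_1+\theta_1)+32(P_2-\theta_1+\theta_2),\\
\theta_5&=\tfrac13\rho, &
\theta_7&=-\tfrac32(P_4-\theta_5),\\
\theta_8&=-\rho, & \text{where }\rho&=4(y+\theta_4)+\tfrac12s .
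\end{aligned}
$$
The new coordinates are
$$P_1+\theta_1-\theta_8,\quad P_2-\theta_1+\theta_2,\quad P_4-\theta_5+\theta_8,\quad x+\theta_3,\quad y+\theta_4,\quad z+\theta_7 .$$

**The eigenvalues of the limit.** Take an eigenvector with eigenvalue $\lambda\ne0$. Put $D=(\lambda-1)^2$ and $v=z+2y$. Then $\rho=4\lambda y+\frac12s$, and
$$\lambda\theta_1-\theta_8=\tfrac32\lambda(v-s)+\tfrac12s=:\alpha,\qquad 32(\theta_2-\theta_1)=-\tfrac14v+\tfrac18s .$$
Eliminating $P_1$, $P_2$ and $P_4$ gives
$$Dx=-\tfrac43\alpha,\qquad Dy=-\tfrac12\alpha+\lambda\big(-\tfrac14v+\tfrac18s\big),\qquad Dz=\tfrac12(\lambda+3)\rho .$$
In terms of $y$, $s$ and $v$, these equations become
$$
\begin{aligned}
Dy&=-\lambda v+\big(\tfrac78\lambda-\tfrac14\big)s,\\
Ds&=2\lambda v+\big(1-\tfrac52\lambda\big)s,\\
Dv&=2(2\lambda^2+\lambda+1)\,y+\tfrac14(\lambda+3)\,s .
\end{aligned}
$$
The second equation gives $v=\frac14(2\lambda+1)s$. Substituting this into the other two,
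$$8Dy=-(4\lambda^2-5\lambda+2)\,s,\qquad (2\lambda^2+\lambda+1)\big((\lambda-2)s-8y\big)=0 .$$

Suppose that $2\lambda^2+\lambda+1\ne0$. Then $8y=(\lambda-2)s$, and so
$$0=\big(D(\lambda-2)+4\lambda^2-5\lambda+2\big)s=\lambda^3s .$$
Thus $s=y=v=0$, and hence $x=z=0$. It follows that $\theta_1,\dots,\theta_8$ all vanish. The formulas for $\theta_3$, $\theta_4$ and $\theta_7$ then give $P_1=P_2=P_4=0$, a contradiction.

So every nonzero eigenvalue of the limit is a root of $2\lambda^2+\lambda+1$, and has modulus $1/\sqrt2$. By continuity, the spectral radius is less than 1 for all large $M$. ∎

### A.2 Robustness of Shapley's cycle

We prove Lemma 4.1. All implied constants are absolute, and $\gamma$ is small. Call a coordinate *near-maximal* if it passes the test in (S2).

Let $t$ be good. By (5), $d_2\ge t/19$ and $d_1\ge t/38$. Let $t'$ be the first later time at which $X_2\ge X_1$, or $3t$ if that comes first. By (S1), over any subinterval of $[t,t']$, the sum of each vector grows by the length of the subinterval, up to $O(\gamma t)$.

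During the first $\lceil2\sqrt\gamma\,t\rceil$ rounds, $X$ changes by $O(\sqrt\gamma\,t)$. So $X_1$ is its only near-maximal coordinate, and $Y_2$ is the only coordinate of $Y$ that grows. At the end of these rounds, $Y_2$ leads $Y_1$ by at least $\frac12\sqrt\gamma\,t$, and leads $Y_3$ by an amount of order $t$.

From then on, as long as $Y_2$ is the only near-maximal coordinate of $Y$, the following hold.

- Only $X_2$ grows among the coordinates of $X$.
- $Y_1$ does not grow, because $X_3$ is not near-maximal.
- $Y_3$ can grow only once $X_2\ge X_1-3\gamma t$, and this leaves only $O(\gamma t)$ rounds before $t'$.

So $Y_2$ remains the only near-maximal coordinate of $Y$ until $t'$. Consequently $t'=t+d_3+O(\sqrt\gamma\,t)<3t$. At time $t'$ we have $|X_1-X_2|=O(\gamma t)$ and, up to $O(\sqrt\gamma\,t)$,
$$X_1-X_3=d_2,\qquad Y_2-Y_1=d_3,\qquad Y_2-Y_3=d_3+d_1 .$$

Now relabel by $\tilde X_a=Y_{a+1}$ and $\tilde Y_b=X_b$. This preserves (S1) and (S2). At time $t'$ we have $|\tilde Y_1-\tilde Y_2|\le\sqrt\gamma\,t'$ and
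$$(\tilde d_1,\tilde d_2,\tilde d_3)=(d_2,\ d_3,\ d_3+d_1)+O(\sqrt\gamma\,t).$$
Without the error terms, (5) gives
$$1.2\le\frac{\tilde d_2}{\tilde d_1}\le1.9,\qquad 1.26\le\frac{\tilde d_3}{\tilde d_2}\le1.76,\qquad 0.11\le\frac{\tilde d_3}{t'}\le0.88 .$$
These ranges lie strictly inside those required by (5). So, for small $\gamma$, the time $t'$ is good for the relabelled process, and the argument can be repeated indefinitely.

Throughout the stage $[t,t']$, both $X_1-X_3$ and $Y_1-Y_3$ are at least $t/40\ge t'/120$. This gives the lower bound on $\max Y-\min Y$, whichever labelling is in force.

During the stage, $X_2$ grows by at least $t/11$. In successive stages this role is taken by $X_2,Y_3,X_3,Y_1,X_1,Y_2$, in cyclic order. Each stage multiplies the time by at most 3. So, after the first six stages, every coordinate of $X(t)$ is at least a fixed positive multiple of $t$. ∎
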